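\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}'}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}

\title{Syzygies of compactly supported distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Quillen--Suslin theorem on the completion of unimodular rows extends to the convolution ring of real distributions with compact support in $\R^d$, or in a closed convex cone with interior points, if and only if $d=1$. For every even $r$ with $2\le r\le d$ we construct a continuum of unimodular rows of length $r+1$ whose modules of syzygies are not free and are pairwise non-isomorphic. Complex distributions behave differently: all stably free modules of rank at least $d$ are free, so that the completion theorem holds in the plane as well.
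\end{abstract}
\maketitle

\section{Introduction}

The distributions whose support is compact and contained in a closed convex cone $C\subseteq\R^d$ form a ring $\E(C)$ under convolution, and the real ones form a subring $\E_\R(C)$. These rings are the algebraic setting for systems of convolution equations and, when $C$ is a half-line, for the control theory of systems with delays (see, e.g., \cite{YW}). The rows $(f_1,\ldots,f_n)$ for which the B\'ezout equation $f_1*g_1+\cdots+f_n*g_n=\delta$ can be solved are called unimodular. They were characterized by Maad Sasane and Sasane \cite{MS}, by means of a theorem of H\"ormander \cite{H67}.

Once one solution of the B\'ezout equation is known, all others are obtained by adding syzygies of the row. Serre's problem, in its form for rows, asks whether the syzygies have a basis or, equivalently, whether the row can be completed to an invertible matrix. A ring over which this is always possible is called a Hermite ring; in control theory this is the property that turns coprime factorizations into doubly coprime ones \cite{V}. The distributions supported at the origin form a Hermite ring by the theorem of Quillen and Suslin \cite{Q}, \cite{S76}, and so do the distributions with finite support in $\R^d$, by a theorem of Swan \cite{Sw78}. After a Laplace transform, Grauert's theorem \cite{Gra} completes every unimodular row over $\E(C)$ to a matrix of entire functions, but it gives no control on their growth.

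In this paper we solve the problem for real distributions in every dimension: if $C$ has interior points, then $\E_\R(C)$ is a Hermite ring if and only if $d=1$ (Corollary \ref{corReal}). In fact, in every even rank $r$ with $2\le r\le d$ there is a continuum of pairwise non-isomorphic stably free modules (Theorem \ref{thmReal}), while in rank greater than $d$ all stably free modules are free (Theorem \ref{thmLong}). For complex distributions we prove freeness in rank $d$ too (Theorem \ref{thmComplex}). This gives a positive answer for all cones in the line and in the plane. We do not decide the complex problem for $d\ge3$.

Our counterexamples are not detected by the topology of $\R^d$, over which every vector bundle is trivial. Instead we compare two rates of growth. We construct rows whose Euler number on an $r$-dimensional cube of side $R$ grows faster than $R^{r-1}$, and we show that a change of basis of exponential type alters this number, up to sign, only by $O(R^{r-1})$. The Euler number as an obstruction to freeness goes back to the tangent module of an even-dimensional sphere \cite{Sw62}, and comparing the growth of a topological invariant with that of a map is in the spirit of Gromov \cite{Gro}. Our positive results follow the scheme of Bass \cite{B} and Suslin \cite{S77} for affine algebras. Estimates replace their general position arguments; one of these is a quantitative Sard lemma of the kind studied by Yomdin \cite{Y}.

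For the Hermite property of Banach algebras of functions we refer to \cite{BS} in the complex case and to \cite{Sa} in the real symmetric case. Recent results on real affine algebras can be found in \cite{BFL}. These do not cover $\E(C)$, which is neither a Banach algebra nor, for $C\ne\{0\}$, an affine algebra.

\section{Preliminary Results}

We start with the algebraic notions, for which \cite{L} is a general reference. Let $\mathcal R$ be a nonzero commutative ring.

\begin{definition}
A row $f\in\mathcal R^n$ is \emph{unimodular} if $fg=1$ for some column $g$, and \emph{completable} if it is the first row of a matrix in $GL_n(\mathcal R)$. Its module of \emph{syzygies} $\Syz(f)$ consists of the columns $g$ with $fg=0$. The ring $\mathcal R$ is a \emph{Hermite ring} if all unimodular rows are completable.
\end{definition}

\noindent Unimodular rows of length one or two are always completable. A module $P$ is \emph{stably free of rank $r$} if $P\oplus\mathcal R^k\cong\mathcal R^{r+k}$ for some $k$. The following facts are standard.

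\begin{proposition}\label{algebra}
Let $f,f'\in\mathcal R^n$ be unimodular.
\begin{enumerate}
\item $\Syz(f)$ is stably free of rank $n-1$, and $\Syz(f)\cong\Syz(f')$ if and only if $f'=fM$ with $M\in GL_n(\mathcal R)$. In particular, $\Syz(f)$ is free if and only if $f$ is completable.
\item If all unimodular rows of length greater than $r$ are completable, then all stably free modules of rank at least $r$ are free.
\end{enumerate}
\end{proposition}
\begin{proof}
If $fg=f'g'=1$, then $\mathcal R^n=\Syz(f)\oplus\mathcal Rg=\Syz(f')\oplus\mathcal Rg'$. An isomorphism $\Syz(f')\to\Syz(f)$, extended by $g'\mapsto g$, gives the matrix $M$. The converse is clear, and the last assertion of (1) is the case $f'=(1,0,\ldots,0)$. For (2), if $P\oplus\mathcal R^k$ is free and $k\ge1$, then $P\oplus\mathcal R^{k-1}$ is the module of syzygies of a unimodular row, and we conclude by induction on $k$.
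\end{proof}

\noindent We will also need the following case of Suslin's factorial theorem, \cite[Theorem 2]{S77}.

\begin{theorem}[Suslin]\label{suslin}
If $(f_1,\ldots,f_d,h)$ is unimodular, then $(f_1,\ldots,f_d,h^{d!})$ is completable.
\end{theorem}

From now on $C\subseteq\R^d$ is a closed convex cone with apex $0$, and $\dim C$ is the dimension of its linear span. For $s\in\C^d$ we set
\[
p(s)=1+\log(1+|s|^2)+\max\{-\langle\RRe s,x\rangle: x\in C,\ |x|\le1\}.
\]
The function $p$ is plurisubharmonic and Lipschitz, and $p\ge1$. The letter $K$ will denote positive constants that depend only on the given data and may change at each occurrence.

Let $A$ be the ring of entire functions $f$ on $\C^d$ such that $|f|\le e^{Kp}$ for some $K$, and let $A_\R$ be the subring of those that are real on $\R^d$. By the Cauchy estimates, $A$ is stable under differentiation. By the mean value inequality, it contains every entire function $f$ with $\int|f|^2e^{-Kp}<\infty$. The Paley--Wiener--Schwartz theorem shows that the Laplace transform $T\mapsto\langle T,e^{-\langle s,\cdot\rangle}\rangle$ gives ring isomorphisms
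\[
\E(C)\cong A,\qquad \E_\R(C)\cong A_\R
\]
(see \cite{MS}, where the variable is $-is$). Unimodular rows are described as follows, \cite{H67}, \cite{MS}.

\begin{theorem}\label{corona}
A row $f$ over $A$, or over $A_\R$, is unimodular if and only if $|f|\ge e^{-Kp}$ on $\C^d$ for some $K$.
\end{theorem}

\noindent The real case follows from the complex one by replacing a solution $g$ of $fg=1$ with $(g+g^*)/2$, where $g^*(s)=\overline{g(\bar s)}$.

In the last section we will use two $L^2$ theorems. The first is \cite[Theorem 4.4.2]{H90}, and the second is a special case of \cite[Th\'eor\`eme 1]{Sk}.

\begin{theorem}[H\"ormander]\label{dbar}
Let $\psi$ be plurisubharmonic on $\C^d$, and let $\omega$ be a $\overline\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-\psi}<\infty$. Then $\overline\partial u=\omega$ has a solution with $\int|u|^2e^{-\psi}(1+|s|^2)^{-2}<\infty$.
\end{theorem}

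\begin{theorem}[Skoda]\label{skoda}
Let $\psi$ be plurisubharmonic on $\C^d$, and let $F=(F_1,\ldots,F_d)\not\equiv0$ and $u$ be entire. If $\int|u|^2|F|^{2-4d}e^{-\psi}<\infty$, then $u=\sum F_jg_j$, where the $g_j$ are entire and $\int|g_j|^2|F|^{4-4d}e^{-\psi}<\infty$.
\end{theorem}

We end with a device for passing from local to global lower bounds. Let $Q$ range over the closed unit cubes of $\C^d=\R^{2d}$ with integer vertices, and put $p_Q=\max_Qp$. Then $p_Q\le Kp$ on $Q$, and $\sum_Qe^{-Lp_Q}\to0$ as $L\to\infty$.

\begin{lemma}\label{cubes}
Let $F_c$ be a row over $A$ that depends polynomially on a random vector $c$. Suppose there is $K_0$ such that, for every $Q$ and every integer $k\ge e^{K_0p_Q}$,
\[
\mathbb P\Big(\min_Q|F_c|\le k^{-d-1}\Big)\le e^{K_0p_Q}k^{-1/2}.
\]
Then $F_c$ is unimodular for some $c$.
\end{lemma}
\begin{proof}
On the cube $Q$ take $k=\lceil e^{Lp_Q}\rceil$. If $L$ is large, the sum of the probabilities over all $Q$ is less than one. Hence for some $c$ we have $|F_c|>(2e^{Lp_Q})^{-d-1}$ on every $Q$, and Theorem \ref{corona} applies.
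\end{proof}

\section{Syzygies of long rows of distributions}

In this section we treat rows of length at least $d+2$, and thereby settle the problem on the line. The main step is a general position lemma, which will also be used to build the counterexamples. Since the perturbation has to be real, points close to $\R^d$ require some care.

\begin{lemma}\label{general}
Let $(f_1,\ldots,f_m,g)$ be unimodular over $A$, with $m\ge d+1$. Then there are affine functions $\ell_1,\ldots,\ell_m$ with real coefficients such that $(f_1+\ell_1g,\ldots,f_m+\ell_mg)$ is unimodular.
\end{lemma}
\begin{proof}
Let $\ell_j(s)=t_j+\sum_\nu c_{j\nu}s_\nu$, where $t_j$ is uniformly distributed in $[-1,1]$, the vector $c_j$ is uniformly distributed in the unit ball of $\R^d$, and all these choices are independent. Put $F=(f_j+\ell_jg)_j$. We verify the hypothesis of Lemma \ref{cubes}.

Divide $Q$ into $k^{2d}$ cubes of side $\rho=1/k$. The first derivatives of $F$ are bounded by $e^{Kp_Q}$ on $Q$, uniformly in the parameters. Thus $\min_Q|F|\le\rho^{d+1}$ implies that
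\begin{equation}\label{small}
|F(s)|\le e^{Kp_Q}\rho
\end{equation}
at the center $s$ of one of the small cubes. Fix such a center and put $y=\IIm s$, so that $|y|\ge\rho\sqrt d/2$. Unimodularity of the given row yields
\[
e^{-Kp_Q}\le|F(s)|+e^{Kp_Q}|g(s)|.
\]
Therefore, if $k\ge e^{K_0p_Q}$ with $K_0$ large, \eqref{small} can hold only when $|g(s)|\ge e^{-Kp_Q}$. It then forces each $\ell_j(s)$ to lie in the disc with center $-f_j(s)/g(s)$ and radius $\eta=e^{Kp_Q}\rho$. None of the constants $K$ depends on $K_0$.

The random variable $\IIm\ell_j(s)=\langle c_j,y\rangle$ has density at most $K/|y|$. Given $c_j$, the variable $\RRe\ell_j(s)$ has density at most $1/2$. Hence $\ell_j(s)$ lies in that disc with probability at most $\eta\min(1,K\eta/|y|)$. Using the indices $j=1,\ldots,d+1$, we see that the probability of \eqref{small} is at most
\[
\eta^{d+1}\big(K\eta/|y|\big)^{d-1/2}\le e^{Kp_Q}\rho^{2d+1/2}|y|^{1/2-d}.
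\]
Every point $w$ of the small cube satisfies $|\IIm w|\le2|y|$. Summing over the centers, we get
\[
\sum\rho^{2d}|y|^{1/2-d}\le2^d\int_Q|\IIm w|^{1/2-d}\le K.
\]
The total probability is thus at most $e^{Kp_Q}\rho^{1/2}$, as required.
\end{proof}

\begin{theorem}\label{thmLong}
Over $\E(C)$ and over $\E_\R(C)$, every unimodular row of length at least $d+2$ is completable, and every stably free module of rank greater than $d$ is free. If $d=1$, both are Hermite rings.
\end{theorem}
\begin{proof}
By Lemma \ref{general}, elementary column operations over the ring in question turn the row into $(F,g)$ with $F$ unimodular. Further operations give $(F,1)$ and then $(0,\ldots,0,1)$. The statement on modules follows from Proposition \ref{algebra}. If $d=1$, the remaining rows have length at most two.
\end{proof}

\section{Syzygies of real distributions}

We now construct real unimodular rows whose syzygies have no basis. We first estimate an index for polynomial rows on a single cube, and then let the cube grow.

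Let $\Pi\subset\R^r$ be a closed cube with sides parallel to the axes, $r\ge2$. Let $v,u:\Pi\to\R^{r+1}$ be continuous, and assume that $v$ has no zeroes and that $u(x)\notin\R v(x)$ for $x\in\partial\Pi$. Then the map
\[
\Pi\times\R\to\R^{r+1},\qquad(x,\lambda)\mapsto\lambda v(x)-u(x),
\]
is proper and has no zeroes on the boundary. We denote its Brouwer degree at $0$ by $\ind_\Pi(v,u)$. Up to sign, this is the Euler number of the bundle $\R^{r+1}/\R v$ relative to the section $u$.

\begin{lemma}\label{bezout}
Let $v,u_0,u_1$ be real polynomial maps of degree at most $D$, with $D\ge1$, such that $\ind_\Pi(v,u_0)$ and $\ind_\Pi(v,u_1)$ are defined. Then
\[
|\ind_\Pi(v,u_0)-\ind_\Pi(v,u_1)|\le r^2(r+1)D^{r-1}.
\]
\end{lemma}
\begin{proof}
Consider the proper map
\[
G(x,\lambda,\tau)=\lambda v(x)-(1-\tau)u_0(x)-\tau u_1(x)
\]
on $X=\Pi\times\R\times[0,1]$. By Sard's theorem there is an arbitrarily small $c\in\R^{r+1}$ that is a regular value of the restrictions of $G$ to the interior of $X$ and to each of its open faces. Then $G^{-1}(c)$ misses the faces of codimension at least two. It is a compact oriented one-dimensional manifold whose boundary is its intersection with $\partial X$.

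The signed number of its boundary points is zero. For small $c$, those with $\tau=0$ or $\tau=1$ contribute, up to sign, the difference of the two indices. It therefore suffices to count the boundary points that lie over the $2r$ facets of $\Pi$.

Over one facet, these points are nondegenerate solutions of $r+1$ polynomial equations. The equations have degree at most $D$ in the $r-1$ free coordinates of $x$, and total degree at most one in $(\lambda,\tau)$. By B\'ezout's theorem on $\mathbb P^{r-1}\times\mathbb P^2$ (see \cite{MoS}), the number of isolated complex solutions does not exceed the coefficient of $\xi^{r-1}\eta^2$ in $(D\xi+\eta)^{r+1}$, which is $\binom{r+1}{2}D^{r-1}$. Multiplying by $2r$ gives the result.
\end{proof}

Let $\Exp_r$ be the ring of entire functions on $\C^r$ that are real on $\R^r$ and satisfy $|f(s)|\le e^{K(1+|s|)}$ for some $K$. For a row $v$ of length $r+1$ we write $v^\flat=(v_1,\ldots,v_r)$, and we put $\mathbf e=(0,\ldots,0,1)$.

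\begin{proposition}\label{invariant}
Let $v,w$ be unimodular rows over $\Exp_r$ such that $w=vM$ with $M\in GL_{r+1}(\Exp_r)$. For $R$ in a sequence tending to infinity, let $\Pi_R\subseteq[-R,R]^r$ be cubes such that $|v^\flat|\ge e^{-KR}$ and $|w^\flat|\ge e^{-KR}$ on $\partial\Pi_R$. Then
\[
|\ind_{\Pi_R}(v,\mathbf e)|-|\ind_{\Pi_R}(w,\mathbf e)|=O(R^{r-1}).
\]
\end{proposition}
\begin{proof}
Put $u=\mathbf eM^{-1}$, a row over $\Exp_r$. Then
\begin{equation}\label{change}
(\lambda v-u)M=\lambda w-\mathbf e.
\end{equation}
On $\Pi_R$ the matrix $M$ is homotopic to a constant through invertible real matrices. Hence $\ind_{\Pi_R}(v,u)=\pm\ind_{\Pi_R}(w,\mathbf e)$.

On $\Pi_R$ we have $e^{-KR}\le|v|\le e^{KR}$, because $v$ is unimodular, and also $\|M\|\le e^{KR}$. On $\partial\Pi_R$ we have, for all real $\lambda$,
\[
|\lambda|e^{-KR}\le|\lambda v-\mathbf e|,\qquad 1\le|\lambda v-\mathbf e|+|\lambda||v|,
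\]
and likewise for $w$. Together with \eqref{change}, this gives a constant $K_1$ such that $\varepsilon=e^{-K_1R}$ satisfies $|v|\ge\varepsilon$ on $\Pi_R$ and
\[
|\lambda v-\mathbf e|\ge\varepsilon(1+|\lambda|),\qquad|\lambda v-u|\ge\varepsilon(1+|\lambda|)\qquad\text{on }\partial\Pi_R\times\R.
\]
By homotopy invariance, $\ind_{\Pi_R}(v,\mathbf e)$ and $\ind_{\Pi_R}(v,u)$ are unchanged when $v$ and $u$ are modified by less than $\varepsilon$ on $\Pi_R$.

The Cauchy estimates on the complex ball of radius $2\sqrt rR$ show that the Taylor polynomials of degree $D$ of $v$ and $u$ at the origin approximate them on $\Pi_R$ within $2^{-D}e^{KR}$. This is less than $\varepsilon$ for some $D=O(R)$. We conclude by applying Lemma \ref{bezout} to these polynomials and to $\mathbf e$.
\end{proof}

A model for our examples is the row $(\sin s_1,\sin s_2,\cos s_1\cos s_2)$, whose index grows like $R^2$. The sine and the cosine are not Laplace transforms of compactly supported distributions, so we need a pair of such transforms that turns almost as fast.

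\begin{lemma}\label{pair}
Let $d=1$, $C=[0,\infty)$ and $\alpha>1$. There are a unimodular pair $(a,b)$ over $A_\R$ and a number $R_0>0$ such that:
\begin{enumerate}
\item $a'b<0$ at every zero of $a$ in $(-\infty,-R_0]$;
\item for large $R$, the number of zeroes of $a$ in $[-R,-R_0]$ lies between two positive multiples of $R^{1/\alpha}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\beta$ with $1<\beta<\alpha$, and define
\[
\varphi(s)=e^{-s}\prod_{k=1}^\infty\int_0^1e^{-k^{-\beta}ts}\,dt,\qquad E(s)=\prod_{k=1}^\infty(1+ik^{-\alpha}s),\qquad\Phi=\varphi E.
\]
Put $\sigma=\max(0,-\RRe s)$. The $k$-th integral has modulus at most $e^{k^{-\beta}\sigma}\min(1,2k^\beta/|s|)$, and the minimum is at most $1/2$ for $k\le(|s|/4)^{1/\beta}$. Hence
\[
|\varphi(s)|\le e^{K\sigma}\,2^{1-(|s|/4)^{1/\beta}}.
\]
On the other hand,
\[
\log|E(s)|\le\int_0^\infty\log(1+|s|t^{-\alpha})\,dt\le K|s|^{1/\alpha}.
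\]
Since $\beta<\alpha$, we obtain $|\Phi|\le Ke^{K\sigma}$, so that $\Phi\in A$. Write $\Phi=a_0+ib_0$ with $a_0,b_0\in A_\R$. Lemma \ref{general}, applied to $(a_0,b_0,1)$, gives a unimodular pair $(a,b)$ over $A_\R$ such that $a+ib=\Phi+\ell$, where $\ell$ is affine.

Now let $x<0$. The function $\varphi$ is the Laplace transform of a probability measure with compact support in $[1,\infty)$. Thus $\varphi(x)\ge e^{|x|}$ and $|\varphi'(x)/\varphi(x)|\le K$. Also $|E(x)|\ge1$ and $|E'(x)/E(x)|\le\sum k^{-\alpha}$. It follows that $\ell/\Phi$ and its derivative are $O(|x|e^{-|x|})$ as $x\to-\infty$.

An argument of $\Phi(x)$ is
\[
\theta(x)=\sum_{k=1}^\infty\arctan(k^{-\alpha}x).
\]
It satisfies $\theta'(x)\ge1/(1+x^2)$. Splitting the sum at $k=|x|^{1/\alpha}$ shows that $|\theta(x)|$ is comparable to $|x|^{1/\alpha}$ for $x\le-1$. Therefore, if $R_0$ is large, on $(-\infty,-R_0]$ we can write
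\[
a+ib=\varrho e^{i\vartheta},\qquad\varrho>0,\quad\vartheta'>0,\quad\vartheta=\theta+O(1).
\]
The zeroes of $a$ are those of $\cos\vartheta$, which proves (2). At such a zero $a'b=-\varrho^2\vartheta'$, which proves (1).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thmReal}
Let $r$ be even, with $2\le r\le\dim C$. There are unimodular rows $v_\alpha$ of length $r+1$ over $\E_\R(C)$, indexed by the real numbers $1<\alpha<r/(r-1)$, such that the modules $\Syz(v_\alpha)$ are not free and are pairwise non-isomorphic. In particular, no $v_\alpha$ is completable.
\end{theorem}
\begin{proof}
After a linear change of coordinates we may assume that $C$ contains the first $r$ vectors of the standard basis. Let $(a_\alpha,b_\alpha)$ be the pair of Lemma \ref{pair}, and set
\begin{equation}\label{row}
v_\alpha(s)=\big(a_\alpha(s_1),\ldots,a_\alpha(s_r),\ b_\alpha(s_1)\cdots b_\alpha(s_r)\big).
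\end{equation}
This is a row over $A_\R$. It is unimodular, because each $b_\alpha(s_j)$ is a unit modulo the first $r$ entries.

Setting $s_{r+1}=\cdots=s_d=0$ defines a ring homomorphism $A_\R\to\Exp_r$. By Proposition \ref{algebra}, it is enough to exclude a relation $w=v_\alpha M$, with $M\in GL_{r+1}(\Exp_r)$, in two cases:
\[
w=(1,0,\ldots,0),\qquad\text{or}\qquad w=v_\gamma\ \text{ with }\gamma>\alpha.
\]
In the first case we fix any $\gamma>\alpha$, so that the same cubes can be used.

Choose $R_0$ large enough for both pairs, with $a_\alpha(-R_0)a_\gamma(-R_0)\ne0$. A nonzero entire function of exponential type cannot decay faster than every exponential along a ray, since its indicator is finite (see \cite[Chapter 5]{Bo}). We apply this to $a_\alpha a_\gamma$ and use the upper bounds on its two factors. We find a sequence of numbers $R\to\infty$ with
\[
|a_\alpha(-R)|\ge e^{-KR},\qquad|a_\gamma(-R)|\ge e^{-KR}.
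\]
The cubes $\Pi_R=[-R,-R_0]^r$ then satisfy the hypothesis of Proposition \ref{invariant}.

Let $N_\alpha(R)$ be the number of zeroes of $a_\alpha$ in $[-R,-R_0]$. The map $\lambda v_\alpha(x)-\mathbf e$ vanishes exactly when $a_\alpha(x_j)=0$ for all $j$ and $\lambda=1/\prod_jb_\alpha(x_j)$. At such a point its Jacobian matrix is triangular, with determinant
\[
\lambda^r\prod_{j=1}^ra_\alpha'(x_j)b_\alpha(x_j).
\]
This is positive, since $r$ is even. Therefore
\[
\ind_{\Pi_R}(v_\alpha,\mathbf e)=N_\alpha(R)^r,
\]
which is comparable to $R^{r/\alpha}$. The index of $w$ is $0$ in the first case and $N_\gamma(R)^r=O(R^{r/\gamma})$ in the second. In both cases Proposition \ref{invariant} would give $R^{r/\alpha}=O(R^{r-1})$. This contradicts $\alpha<r/(r-1)$.
\end{proof}

Taking $r=2$ and recalling Theorem \ref{thmLong}, we obtain the answer to the real problem.

\begin{corollary}\label{corReal}
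Let $C\subseteq\R^d$ be a closed convex cone with interior points, for instance $C=\R^d$. Then $\E_\R(C)$ is a Hermite ring if and only if $d=1$.
\end{corollary}

\section{Syzygies of complex distributions}

Our last goal is to show that, with complex coefficients, rows of length $d+1$ are completable too. In view of Theorem \ref{suslin}, we want to extract a root of the last entry modulo the others. To this end we first make the common zeroes of the other entries uniformly simple. For $F\in A^d$ we write $J_F=\det DF\in A$.

\begin{lemma}\label{sard}
Let $f\in A^d$ and $g\in A$ be such that $(f,g)$ is unimodular. There is $c\in\C^d$ such that, for $F=f+cg$, the row $(F,J_F)$ is unimodular.
\end{lemma}
\begin{proof}
Let $c$ be uniformly distributed in the unit ball of $\C^d$, and write $F_c=f+cg$ and $J_c=J_{F_c}$. We apply Lemma \ref{cubes} to $(F_c,J_c)$. Divide $Q$ into $k^{2d}$ cubes of side $\rho=1/k$, and fix one of them. Call $c$ \emph{bad} if
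\[
|F_c(s)|\le\rho^2,\qquad|J_c(s)|\le\rho^d
\]
at some point $s$ of this small cube. At such a point $e^{-Kp_Q}\le\rho^2+2|g(s)|$. Hence $|g(s)|\ge e^{-Kp_Q}$, provided $k\ge e^{K_0p_Q}$ with $K_0$ large.

Suppose that $c_0$ is bad, with corresponding point $s_0$. The matrix $B=DF_{c_0}(s_0)$ has norm at most $e^{Kp_Q}$, and its smallest singular value is at most $\rho$. So there is a complex linear form $\xi$ of norm one with $\|\xi B\|\le\rho$. For any bad $c$, with corresponding point $s$, Taylor's formula gives
\[
(c-c_0)g(s)=F_c(s)-F_{c_0}(s)=-B(s-s_0)+O(e^{Kp_Q}\rho^2).
\]
It follows that
\[
|c-c_0|\le e^{Kp_Q}\rho,\qquad|\xi(c-c_0)|\le e^{Kp_Q}\rho^2.
\]
The bad parameters thus have probability at most $e^{Kp_Q}\rho^{2d+2}$. Summing over the small cubes, we find that $\min_Q|(F_c,J_c)|\le\rho^{d+1}$ has probability at most $e^{Kp_Q}\rho^2$. Since $K$ does not depend on $K_0$, Lemma \ref{cubes} applies.
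\end{proof}

The interpolation step in the next proof is of the kind studied by Berenstein and Li \cite{BL}. We give the details because we also need a division statement.

\begin{lemma}\label{root}
Let $F\in A^d$ and $g\in A$ be such that $(F,J_F)$ and $(F,g)$ are unimodular, and let $I$ be the ideal generated by $F_1,\ldots,F_d$. Then $g$ is an $N$-th power in $A/I$ for every $N\ge1$.
\end{lemma}
\begin{proof}
Let $Z$ be the zero set of $F$. By Theorem \ref{corona} and Cramer's rule, there is $K_1$ such that
\[
|F(s)|\le e^{-K_1p(s)}\quad\text{implies}\quad\|DF(s)^{-1}\|\le e^{K_1p(s)}.
\]
The second derivatives of $F$ belong to $A$. Hence there is $L\ge1$ such that, for every $s$ with $|F(s)|\le e^{-K_1p(s)}$, the map
\[
T_s(w)=w-DF(s)^{-1}F(w)
\]
has Lipschitz constant at most $1/2$ on the closed ball with center $s$ and radius $2\rho_s$, where $\rho_s=e^{-Lp(s)}$.

This has two consequences. First, for $z\in Z$,
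\begin{equation}\label{lower}
|F(w)|\ge\tfrac12e^{-K_1p(z)}|w-z|\qquad\text{if }|w-z|\le2\rho_z.
\end{equation}
In particular $Z$ is discrete and the balls $B(z,\rho_z)$, $z\in Z$, are disjoint. Second, if $|F(s)|\le e^{-(K_1+L)p(s)}$, then $T_s$ maps its ball into itself. Its fixed point belongs to $Z$ and lies within $2e^{K_1p(s)}|F(s)|$ of $s$. Therefore
\begin{equation}\label{loj}
\min\big(1,\dist(s,Z)\big)\le e^{Kp(s)}|F(s)|\qquad\text{for all }s\in\C^d,
\end{equation}
the inequality being obvious at the remaining points.

For each $z\in Z$ choose $t_z\in\C$ with $t_z^N=g(z)$. Let $\chi$ be smooth, with compact support in the open unit ball and equal to $1$ on the ball of radius $1/2$, and put
\[
h_0(s)=\sum_{z\in Z}t_z\,\chi\Big(\frac{s-z}{\rho_z}\Big).
\]
Both $h_0$ and $\overline\partial h_0$ are bounded by $e^{Kp}$. By \eqref{lower}, $|F|\ge e^{-Kp}$ on the support of $\overline\partial h_0$. We can thus apply Theorem \ref{dbar} to $\omega=\overline\partial h_0$ and $\psi=2d\log|F|+Kp$, with $K$ large.

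If $u$ is the resulting solution, then $h=h_0-u$ is entire. Since $|F|\le e^{Kp}$, we have $\int|h|^2e^{-Kp}<\infty$ for large $K$, so that $h\in A$. The function $u$ is continuous, and $|F|^{-2d}$ is not integrable near any point of $Z$. Hence $u=0$ on $Z$.

The function $q=g-h^N\in A$ therefore vanishes on $Z$. The bounds on $q$ and on its first derivatives, together with \eqref{loj}, give $|q|\le e^{Kp}|F|$. Theorem \ref{skoda}, with $\psi=Kp$ and $K$ large, yields $q^{2d-1}=\sum F_jg_j$. The coefficients $g_j$ belong to $A$, again because $|F|\le e^{Kp}$.

In the ring $A/I$ the element $g$ is a unit, $q$ is nilpotent, and $h^N=g(1-g^{-1}q)$. The binomial series for $(1-g^{-1}q)^{-1/N}$ is a finite sum there, and its product with $h$ is an $N$-th root of $g$.
\end{proof}

\begin{theorem}\label{thmComplex}
Over $\E(C)$, every unimodular row of length at least $d+1$ is completable, and every stably free module of rank at least $d$ is free. In particular, $\E(C)$ is a Hermite ring for every closed convex cone $C$ in $\R$ or $\R^2$.
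\end{theorem}
\begin{proof}
By Theorem \ref{thmLong} and Proposition \ref{algebra}, we only have to consider a unimodular row $(f,g)$ of length $d+1$. Elementary operations turn it into $(F,g)$, with $F$ as in Lemma \ref{sard}. By Lemma \ref{root}, further elementary operations turn it into $(F,h^{d!})$ for some $h\in A$. The row $(F,h)$ is then unimodular, and Theorem \ref{suslin} completes the proof.
\end{proof}

The rows \eqref{row} are defined over the orthant $[0,\infty)^r$, where Theorem \ref{thmComplex} applies with $d=r$. They can therefore be completed by complex distributions supported in that orthant, and we get the following.

\begin{corollary}
If $r$ is even and $2\le r\le\dim C$, then the free module $\E(C)^r$ is the complexification of each member of a continuum of pairwise non-isomorphic stably free modules over $\E_\R(C)$.
\end{corollary}

\begin{remark}
Let $C$ have interior points. For even $d$, Theorem \ref{thmReal} shows that the bound on the rank in Theorem \ref{thmLong} is optimal over $\E_\R(C)$. Our arguments do not decide whether stably free modules of rank $r$ are free when $r$ is odd and $3\le r\le d$ in the real case, or when $2\le r\le d-1$ in the complex case.
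\end{remark}

\end{document}
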